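# On the Exact Asymptotic Error Probability of Infinite Constellations

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work determines the smallest error probability of infinite constellations on the additive white Gaussian noise channel with no power constraint, up to a factor that tends to one with the dimension $n$. The result holds at every density above the critical density, at the critical density, and on an interval below it. In these three ranges the best known upper and lower bounds differ by a constant factor, a factor of order $\sqrt n$, and an exponential factor respectively. It is shown that no constellation is asymptotically better than a Poisson point process, and that lattices attain the same performance. For a fixed error probability this gives the constant term in the expansion of the best log density, which lies below the sphere bound by exactly Euler's constant. The converse rests on a geometrical fact: equal balls in high dimension overlap asymptotically at least as much as randomly placed balls, even at certain exponentially small densities.

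## I. Introduction

Removing the power constraint from the additive white Gaussian noise (AWGN) channel separates the problem of coding from the problem of shaping. In this model, due to Poltyrev [1], the codebook is an infinite constellation (IC) in $\mathbb R^n$, and the role of the rate is played by the *normalized log density* (NLD) $\delta$. For noise variance $\sigma^2$ the capacity is $\delta^*=\frac12\ln\frac1{2\pi e\sigma^2}$. Poltyrev's bounds on the error exponent agree between $\delta^*$ and the *critical* NLD $\delta_{cr}=\delta^*-\frac12\ln2$. Lattices attain this performance [1], [2], and they are a building block of capacity achieving codes for the power constrained channel [3].

The finer behavior was studied by Ingber, Zamir and Feder [4]. They analyzed the sphere bound [5], which replaces each decoding region by a ball, and an achievability bound for maximum-likelihood (ML) decoding. For a fixed error probability $\epsilon$ they showed that the best NLD equals
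$$\delta^*-\sqrt{\tfrac1{2n}}\,Q^{-1}(\epsilon)+\frac{\ln n}{2n}+O\!\left(\frac1n\right).$$
For a fixed $\delta\in(\delta_{cr},\delta^*)$ their two bounds on the error probability differ by a constant factor. The ratio is of order $\sqrt n$ at $\delta_{cr}$, and exponential below it. It remained open where the optimum lies between the bounds. Gaps of the same kind appear in Shannon's analysis of the power constrained channel [6] and in Moulin's analysis of memoryless channels [7].

Several other works are close to our subject. Anantharam and Baccelli [8] analyzed Poisson constellations at the level of error exponents. Ordentlich [9] obtained achievability bounds from the volume of the intersection of a Voronoi cell with a ball, which is also the quantity we study. For the binary symmetric and the power constrained Gaussian channels, linear programming bounds on the distance distribution were used in [10], [11] to bound the error exponent below the critical rate.

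In this paper we close the gap for IC's. We show that the optimal error probability is asymptotically equal to that of a Poisson process, uniformly for $\delta\ge\delta_{cr}-c$, where $c>0$ is an absolute constant. In particular, for $\delta_{cr}<\delta<\delta^*$ neither of the two known bounds is tight.

The first part of the paper contains the converse. We lower bound the overlap of equal balls centered at the points of an arbitrary IC. When the balls are not too sparse, we use Gaussian interpolation in the manner of Plackett, Slepian and Berman [12]–[14]. When they are very sparse, we restrict the IC to a random window and apply Sidel'nikov's inequality [15], as is done for sphere packing [15], [16]. The main task there is to keep the exact constant while excluding points that are covered three times. The second part shows that lattices meet the converse, using a theorem of Rogers [17], and evaluates the resulting expression.

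As an example, take $\delta=\delta^*-\frac12\ln\frac32$. The ML bound is then asymptotically twice the sphere bound, whereas the optimum is $\sqrt\pi$ times the sphere bound. For a fixed error probability, the ML bound guarantees a fraction $e^{-1}\approx0.368$ of the density permitted by the sphere bound. The true fraction is $e^{-\gamma_E}\approx0.561$, where $\gamma_E$ is Euler's constant.

Our results are asymptotic, and the interval we obtain below $\delta_{cr}$ is short. The proof gives $c=10^{-7}$ and we made no attempt to optimize it. At lower densities the problem remains open.

Section II gives the definitions. Section III presents the lower bound. Section IV shows that lattices attain it and derives the explicit formulas. Section V gives a geometrical interpretation, and Section VI concludes. The longer proofs are in the appendices.

## II. Basic Definitions

### A. Channel Model

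The receiver observes $y=x+Z$, where $x\in\mathbb R^n$ and $Z\sim\mathcal N(0,\sigma^2I_n)$. The density of $Z$ is $f(|z|)$, where $f(r)=(2\pi\sigma^2)^{-n/2}e^{-r^2/2\sigma^2}$. The ML decoder chooses the constellation point nearest to $y$.

### B. Infinite Constellations

An IC is a locally finite set $S\subset\mathbb R^n$. Let $S_a$ be its intersection with the cube of edge $a$ centered at the origin, and let $P_e(x)$ be the error probability when $x$ is sent. Following [1], [4], the density and the error probability of $S$ are
$$\gamma=\limsup_{a\to\infty}\frac{|S_a|}{a^n},\qquad P_e(S)=\limsup_{a\to\infty}\frac1{|S_a|}\sum_{x\in S_a}P_e(x).$$
The NLD is $\delta=\frac1n\ln\gamma$ and the volume to noise ratio is $\alpha=e^{2(\delta^*-\delta)}$. Capacity corresponds to $\alpha=1$ and the critical NLD to $\alpha=2$.

We denote by $P_e^*(n,\delta)$ the infimum of $P_e(S)$ over all IC's with NLD $\delta$, and by $P_e^L(n,\delta)$ the infimum over lattices. Both are nondecreasing in $\delta$, since Voronoi cells are convex and an IC can be dilated.

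Let $V_n$ be the volume of the unit ball, and define
$$\Lambda=\gamma V_n|Z|^n,\qquad P^\circ(n,\delta)=E\left[1-e^{-\Lambda}\right].\tag{1}$$
This is the error probability of a Poisson constellation. In the same notation, the sphere bound is $\Pr(\Lambda>1)$ and the ML bound of [4] is $E[\min(1,\Lambda)]$.

The variable $X=|Z|^2/2\sigma^2$ has the Gamma distribution with shape $n/2$, and $\Lambda=(X/x_0)^{n/2}$, where
$$x_0=e\alpha\,\Gamma\!\left(\tfrac n2+1\right)^{2/n}=\frac\alpha2\big(n+\ln(\pi n)+o(1)\big).\tag{2}$$
Hence $\ln\Lambda$ has the density
$$g(s)=(e\alpha)^{n/2}\exp\left(s-x_0e^{2s/n}\right).\tag{3}$$

### C. Additional Notations

We write $\phi$ and $Q$ for the standard normal density and tail, $G$ for a standard normal vector in $\mathbb R^n$, and $B(y,r)$ for a closed ball. Implied constants are absolute unless a parameter is declared fixed.

An IC is *periodic* if it is invariant under $a\mathbb Z^n$ for some $a>0$. For such an IC, $\operatorname{av}(F)$ is the average of a periodic function $F$ over a period cube. We define
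$$N_r(y)=|S\cap B(y,r)|,\qquad \lambda=\operatorname{av}(N_r)=\gamma V_nr^n,\qquad D(r)=\operatorname{av}\big((N_r-1)^+\big).$$
We call $D(r)$ the *overlap*. Its counterpart for a Poisson process is
$$\psi(\lambda)=\lambda-1+e^{-\lambda}.$$
The function $\psi$ is convex and increasing, $\psi(\lambda)/\lambda^2$ is decreasing, and
$$\tfrac13\min(\lambda^2,\lambda)\le\psi(\lambda)\le\min(\lambda^2/2,\lambda).\tag{4}$$
Throughout the paper $c_0=2\cdot10^{-7}$.

## III. Lower Bound on the Error Probability

In Subsection III-A we state the bound on the overlap. It is proved in Subsection III-B for moderate and large $\lambda$, and in Subsection III-C for small $\lambda$. Subsection III-D translates it into a bound on the error probability.

### A. Lower Bound on the Overlap

**Theorem 1.** *There is an absolute constant $n_0$ such that for every $n\ge n_0$, every periodic IC in $\mathbb R^n$, and every $r$ with $\lambda\ge e^{-c_0n}$,*
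$$D(r)\ge\psi(\lambda)-n^{-1/6}\min(\lambda^2,1).\tag{5}$$

The error term in (5) is small relative to $\psi(\lambda)$ even when $\lambda$ is exponentially small. This is what allows us to reach and cross the critical density. By scaling, we take $r=1$ in the proof and write $D=D(1)$.

### B. The Case $\lambda\ge e^{-\ln^3n}$

Within a small neighborhood the balls behave like half-spaces. The following lemma shows that half-spaces of small Gaussian measure cannot cover much more efficiently than independent events, whatever their directions.

**Lemma 1.** *Let $u_i$ be finitely or countably many unit vectors, and let $h_i\ge h\ge1$ satisfy $\mu=\sum_iQ(h_i)<\infty$. Let $N$ be the number of indices with $\langle G,u_i\rangle\ge h_i$. Then for $0<b\le\frac12$,*
$$\Pr(N=0)\ge e^{-\mu}-\tfrac32b\mu^2-\tfrac12\mu e^{-bh^2/4}.$$

*Proof.* See Appendix A. ∎

**Lemma 2.** *Inequality (5) holds for all large $n$ when $\lambda\ge e^{-\ln^3n}$.*

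*Proof.* We apply Lemma 1 around a uniformly chosen point and use the convexity of $\psi$. The details are in Appendix B. ∎

### C. The Case $e^{-c_0n}\le\lambda\le e^{-\ln^3n}$

Here we prove $D\ge(1-O(1/n))\lambda^2/2$. We may assume that $D\le\lambda^2$. Set $\zeta=1/200$ and define $K,\tau,R,M$ by
$$\lambda=e^{-(1-\zeta)K},\qquad\tau=\frac{2K}n,\qquad R=\sqrt{1+\tau},\qquad M=\lceil e^{K/20}\rceil.\tag{6}$$
Then $\tau\le5\cdot10^{-7}$ and $K\ge\ln^3n$. In particular every fixed power of $n$ is $e^{o(K)}$, uniformly in this range.

Let $z=\sqrt{\tau/n}\,G$. The usual chi-square tail bound gives
$$\Pr\big(\big||z|^2-\tau\big|>\zeta\tau\big)\le2e^{-n\zeta^2/8}\le e^{-3K}.\tag{7}$$

The *window* at $w\in\mathbb R^n$ is the set $S\cap B(w,\sqrt{R^2+\zeta\tau})$, and $m(w)$ is its size. The *cosine* of two points seen from $w$ is the cosine of the angle they subtend at $w$. A point $w\notin S$ is *good* if $m(w)\le M$ and every two distinct points of its window have cosine at most $1/8$. All other points are *bad*.

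Bad windows create a large overlap, so they contain few points on average.

**Lemma 3.** *For large $n$, $\operatorname{av}(m\,\mathbf 1_{\mathrm{bad}})\le1$.*

*Proof.* See Appendix C. ∎

Next we count pairs within a window. For $-1\le\rho\le1$ define
$$k(\rho)=(1+\rho)^2\left(1-\frac\kappa{1+\rho}\right)_+^{\nu},\qquad\nu=\frac{n+1}2,\qquad\kappa=\frac{2\tau}{R^2},$$
with $k(-1)=0$. Let $\bar k$ be the mean of $k(\langle U,U'\rangle)$, where $U,U'$ are independent and uniform on the unit sphere.

**Lemma 4.** *For large $n$ and any unit vectors $u_1,\dots,u_m$, with $\rho_{ij}=\langle u_i,u_j\rangle$,*
$$\sum_{i\ne j:\ \rho_{ij}\ge-1/4}k(\rho_{ij})\ge\bar k\left((1-\tfrac1n)m^2-e^{K/1000}m\right).$$

*Proof.* We bound $k$ from below by a polynomial with nonnegative coefficients, almost the same mean, and a small value at $1$. See Appendix D. ∎

Let $A=\{x:R-n^{-3}\le|x|\le R\}$. For distinct $x,x'\in S$ let $\ell(|x-x'|)$ be the volume of the *lens* $B(x,1)\cap B(x',1)$. Among the points $w$ with $x,x'\in w+A$, let $p(x,x')$ be the fraction, by volume, that are good and from which $x,x'$ have cosine at least $-1/4$. We set $p(x,x')=0$ if the set of such $w$ is null.

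We write $\sum^*$ for the sum over ordered pairs of distinct points of $S$ whose first point lies in a fixed period cube, divided by the volume of that cube.

**Lemma 5.** $\sum^*\ell(|x-x'|)\,p(x,x')\ge(1-O(1/n))\lambda^2$.

*Proof.* See Appendix E. ∎

The last lemma shows that this weighted sum of lens volumes involves almost no multiple counting.

**Lemma 6.** *For large $n$,* $D\ge\frac12(1-\frac1n)\sum^*\ell(|x-x'|)\,p(x,x')-\lambda^2/n$.

*Proof.* See Appendix F. ∎

*Proof of Theorem 1.* In the range of this subsection, Lemmas 5 and 6 give $D\ge(1-O(1/n))\lambda^2/2$, which implies (5) by (4). Lemma 2 covers the remaining range. ∎

### D. From the Overlap to the Error Probability

**Theorem 2.** *For all large $n$ and all $\delta\ge\delta_{cr}-c_0/2$,*
$$P_e^*(n,\delta)\ge P^\circ(n,\delta)-3n^{-1/6}E\left[\Lambda\mathbf 1_{\{\Lambda<1\}}\right].$$

*Proof.* Let $S$ have NLD $\delta$. The decoding regions are disjoint, so
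$$\sum_{x\in S_a}(1-P_e(x))\le\int\max_{x\in S_a}f(|y-x|)\,dy=\int_0^\infty(-f'(r))\operatorname{vol}\Big(\bigcup_{x\in S_a}B(x,r)\Big)dr.$$
In addition, $\int_0^\infty(-f'(r))V_nr^n\,dr=1$.

Repeat $S_a$ with period $a+\sqrt a$, and let $\gamma_a$ and $D_a$ be the density and the overlap of the resulting IC. Balls of radius less than $\sqrt a/2$ from different copies are disjoint. Therefore
$$\frac1{|S_a|}\sum_{x\in S_a}P_e(x)\ge\frac1{\gamma_a}\int_0^{\sqrt a/2}(-f'(r))D_a(r)\,dr.$$
We let $a\to\infty$ along a sequence with $\gamma_a\to\gamma$, and apply Theorem 1 and Fatou's lemma. With $\lambda_0=e^{-c_0n}$ this gives
$$P_e(S)\ge\frac1\gamma\int_0^\infty(-f'(r))\left[\psi(\lambda)-n^{-1/6}\min(\lambda,1)^2-\tfrac12\min(\lambda,\lambda_0)^2\right]dr,$$
where $\lambda=\gamma V_nr^n$. The last term makes the bracket nonpositive for $\lambda\le\lambda_0$, where we use only $D_a\ge0$. Integration by parts yields
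$$P_e(S)\ge P^\circ-2n^{-1/6}E[\Lambda\mathbf 1_{\{\Lambda<1\}}]-E[\Lambda\mathbf 1_{\{\Lambda<\lambda_0\}}].\tag{8}$$

We have $\alpha\le2e^{c_0}$. By (2) and (3), for $s\le-3c_0n/4$ and large $n$,
$$\frac d{ds}\ln\big(e^sg(s)\big)=2-\frac{2x_0}ne^{2s/n}\ge2-(2+o(1))e^{-c_0/2}\ge\frac{c_0}2.$$
Shifting $s$ by $c_0n/4$ shows that the last expectation in (8) is at most $e^{-c_0^2n/8}E[\Lambda\mathbf 1_{\{\Lambda<1\}}]$. ∎

## IV. Attaining the Lower Bound

We first show that lattices meet the bound of Theorem 2. We then evaluate the optimum for a fixed NLD and for a fixed error probability.

### A. Lattices Are Asymptotically Optimal

We use two classical facts about a random lattice of covolume one, drawn from the invariant probability measure.

**Theorem 3** (Siegel [18], Rogers [17]). *The expected number of nonzero lattice points in a Borel set equals its volume. If $C_n\subset\mathbb R^n$ are Borel sets, symmetric about the origin and of fixed volume $2\lambda$, then the number of pairs $\pm v$ of nonzero lattice points in $C_n$ converges in distribution, as $n\to\infty$, to a Poisson variable with mean $\lambda$.*

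We can now state the main result.

**Theorem 4.** *There is a sequence $\eta_n\to0$ such that for all large $n$ and all $\delta\ge\delta_{cr}-c_0/2$,*
$$P^\circ-\eta_nE[\Lambda e^{-\Lambda/2}]\le P_e^*(n,\delta)\le P_e^L(n,\delta)\le P^\circ+\eta_nE[\Lambda e^{-\Lambda/2}].\tag{9}$$
*In particular, uniformly in this range of $\delta$,*
$$\frac{P_e^*(n,\delta)}{P^\circ(n,\delta)}\to1\qquad\text{and}\qquad\frac{P_e^L(n,\delta)}{P^\circ(n,\delta)}\to1.$$

*Proof.* The lower bound follows from Theorem 2. For the upper bound, take a random lattice of covolume $1/\gamma$ and send the origin. Apart from ties, which have probability zero, an error occurs exactly when the open ball with center $Z$ and radius $|Z|$ contains a lattice point. This ball is disjoint from its reflection in the origin.

Let $q_n(\lambda)$ be the probability that a random lattice of covolume one meets such a ball of volume $\lambda$. The average error probability is $E[q_n(\Lambda)]$, and some lattice is at least as good as the average.

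By Theorem 3, $q_n(\lambda)\le\min(\lambda,1)$. Applying its second part to the union of the ball and its reflection gives $q_n(\lambda)\to1-e^{-\lambda}$. The convergence is uniform, because each $q_n$ is nondecreasing and the limit is a continuous distribution function. Hence, for some $\omega_n\to0$,
$$q_n(\lambda)-(1-e^{-\lambda})\le\min\left(\lambda^2/2,\ \omega_n,\ e^{-\lambda}\right).$$
We use the first bound for $\lambda\le\sqrt{\omega_n}$, the third for $\lambda\ge\ln(1/\omega_n)$, and the second in between. This shows that the minimum is $o(1)\lambda e^{-\lambda/2}$ uniformly in $\lambda$, which proves (9). The last assertion follows from $\lambda e^{-\lambda/2}\le1-e^{-\lambda}$. ∎

### B. The Optimal Error Probability for a Fixed NLD

Let $E_{sp}(\alpha)=\frac12(\alpha-1-\ln\alpha)$. We write $\sim$ when the ratio of the two sides tends to one.

**Corollary 1.** *For a fixed $\delta$,*
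$$P_e^*(n,\delta)\sim\begin{cases}\dfrac{\Gamma(2-\alpha)}{\alpha-1}\,(\pi n)^{-\alpha/2}e^{-nE_{sp}(\alpha)},&1<\alpha<2,\\[2mm](8\pi n)^{-1/2}\,(2/e)^{n/2},&\alpha=2,\\[1mm](2\pi n)^{-1/2}\,\big(4/(e\alpha)\big)^{n/2},&2<\alpha\le2e^{c_0}.\end{cases}$$
*Above capacity, i.e., for $\alpha<1$,*
$$1-P_e^*(n,\delta)\sim\Gamma(1-\alpha)(\pi n)^{-\alpha/2}e^{-nE_{sp}(\alpha)}.$$
*The same formulas hold for $P_e^L$.*

*Proof.* By (2) and (3), $g(0)\sim(\pi n)^{-\alpha/2}e^{-nE_{sp}(\alpha)}$. Also $g(s)/g(0)\to e^{(1-\alpha)s}$, and $g(s)/g(0)\le e^{(1-2x_0/n)s}$ for all $s$. Dominated convergence gives
$$\frac{P^\circ}{g(0)}\to\int_0^\infty(1-e^{-\lambda})\lambda^{-\alpha}d\lambda=\frac{\Gamma(2-\alpha)}{\alpha-1}\qquad(1<\alpha<2).$$
For $\alpha<1$ it gives $(1-P^\circ)/g(0)\to\Gamma(1-\alpha)$ and $E[\Lambda e^{-\Lambda/2}]=O(g(0))$.

For $\alpha\ge2$ write $P^\circ=E[\Lambda]\cdot\tilde E[(1-e^{-\Lambda})/\Lambda]$, where under $\tilde E$ the variable $X$ is Gamma distributed with shape $n$. Stirling's formula gives
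$$E[\Lambda]=\frac{(e\alpha)^{-n/2}\,\Gamma(n)}{\Gamma(n/2)\Gamma(n/2+1)}\sim\frac{(4/(e\alpha))^{n/2}}{\sqrt{2\pi n}}.$$
If $\alpha>2$, then $\Lambda\to0$ in probability under $\tilde E$, so the second factor tends to $1$. If $\alpha=2$, then $n^{-1/2}\ln\Lambda$ tends to a centered nondegenerate normal variable, so it tends to $\frac12$. In all cases (9) completes the proof. ∎

### C. The Optimal NLD for a Fixed Error Probability

Let $\delta_\epsilon(n)=\sup\{\delta:P_e^*(n,\delta)\le\epsilon\}$.

**Corollary 2.** *Fix $0<\epsilon<1$ and let $q=Q^{-1}(\epsilon)$. Then*
$$n\delta_\epsilon(n)=n\delta^*-q\sqrt{\frac n2}+\frac12\ln(\pi n)+\frac{q^2+2}6-\gamma_E+o(1).$$
*The same expansion holds for lattices.*

*Proof.* Let $W=\frac n2\ln\frac{2X}n$. By (2), $\ln\Lambda=W-v$, where
$$v=n(\delta^*-\delta)+\tfrac12\ln(\pi n)+o(1).\tag{10}$$
By the Cornish–Fisher expansion, the upper $\epsilon$-quantile of $X$ is $\frac n2+q\sqrt{n/2}+\frac{q^2-1}3+o(1)$. The corresponding quantile of $W$ is therefore
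$$v_\epsilon=q\sqrt{n/2}-\frac{q^2+2}6+o(1).$$
By Stirling's formula, the density of $W$ is $O(n^{-1/2})$ everywhere. Within a bounded distance of $v_\epsilon$ it equals $(1+o(1))\sqrt{2/n}\,\phi(q)$.

Let $T$ be a standard exponential variable independent of $W$. Then $P^\circ=\Pr(W-\ln T>v)$ and $E[-\ln T]=\gamma_E$. For $v=v_\epsilon+b$ with $b$ fixed, dominated convergence gives
$$P^\circ=\epsilon+(\gamma_E-b+o(1))\sqrt{2/n}\,\phi(q).$$
The bound on the density also gives $E[\Lambda e^{-\Lambda/2}]=O(n^{-1/2})$. By (9), the last display thus holds for $P_e^*$ and $P_e^L$ as well. By monotonicity in $\delta$, the threshold is at $b=\gamma_E+o(1)$. Substituting in (10) gives the result. ∎

## V. Discussion

The explanations in this section are informal and are not used in the proofs.

### A. Why the Sphere Bound Is Not Attained

The sphere bound would be tight if balls with $\lambda=1$ could almost tile space. In high dimension most of the volume of a ball is very close to its boundary. A small random displacement of a point therefore replaces the balls that cover it by others, chosen from many candidates. An almost perfect tiling would need strong negative dependence between these candidates, and Lemma 1 shows that no arrangement of directions provides it. A fraction of about $e^{-1}$ of space remains uncovered.

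The three expressions $\Pr(\Lambda>1)$, $E[1-e^{-\Lambda}]$ and $E[\min(1,\Lambda)]$ all have the form $\Pr(\Lambda>T)$, with $T$ constant, exponential and uniform respectively. This gives the following comparison with the sphere bound.

| | Loss in $n\delta$ for fixed $\epsilon$ | Factor in error probability, $1<\alpha<2$ |
|---|---|---|
| Sphere bound | $0$ | $1$ |
| Optimum | $\gamma_E$ | $\Gamma(2-\alpha)$ |
| ML bound | $1$ | $1/(2-\alpha)$ |

### B. Why the Result Extends Below the Critical Density

For $\delta\le\delta_{cr}$ a typical error involves a single competing point. One could hope to improve a random IC by removing the pairs at the relevant distance. Near $\delta_{cr}$, however, the IC is too dense for this. Lemma 4 forces it to contain the full random share of such pairs, with closer pairs given their larger weight. At much lower densities expurgation does help: for $\alpha>4$ Poltyrev's expurgated bound [1] is exponentially smaller than $P^\circ$. Some restriction on $\delta$ in Theorem 4 is therefore necessary.

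## VI. Summary and Further Research

We have shown that for $\delta\ge\delta_{cr}-c_0/2$ the best IC, the best lattice and a Poisson process have asymptotically equal error probabilities. This yields the exact prefactor of the error probability for a fixed NLD, and the constant term of the log density for a fixed error probability.

We do not know the largest $\alpha$ up to which Theorem 4 holds; it lies between $2e^{c_0}$ and $4$. It would also be useful to have a version of Theorem 1 that is effective in moderate dimensions.

## Appendix A: Proof of Lemma 1

By passing to the limit, it suffices to treat a finite family. Let $\rho_{ij}=\langle u_i,u_j\rangle$, and let $\xi_i$ be independent standard normal variables, independent of $G$. Define
$$X_i^s=\sqrt s\,\langle G,u_i\rangle+\sqrt{1-s}\,\xi_i,\qquad F(s)=\Pr(X_i^s<h_i\text{ for all }i).$$
Then $F$ is continuous and $F(1)=\Pr(N=0)$. Let $\phi_2(\cdot,\cdot;\rho)$ be the standard bivariate normal density with correlation $\rho$. Plackett's identity [12], [13] states that for $s<1$
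$$F'(s)=\sum_{i<j}\rho_{ij}\,\phi_2(h_i,h_j;s\rho_{ij})\Pr\big(X_l^s<h_l\text{ for all }l\ne i,j\ \big|\ X_i^s=h_i,\,X_j^s=h_j\big).$$

Only terms with $\rho_{ij}<0$ can be negative. For $0\le t<1$ and $v=t^2/(1-t^2)$,
$$\phi_2(h_i,h_j;-t)=\frac{\sqrt{1+v}}{2\pi}e^{-(1+v)(h_i^2+h_j^2+2th_ih_j)/2}\le\phi(h_i)\phi(h_j)e^{-th_ih_j},$$
because $h_i,h_j\ge1$ and $\sqrt{1+v}\le e^v$. Also $\phi(x)\le2xQ(x)$ for $x\ge1$. For $s\ge\frac12$, a negative term therefore has absolute value at most
$$4Q(h_i)Q(h_j)\,|\rho_{ij}|h_ih_j\,e^{-s|\rho_{ij}|h_ih_j}\le\frac4{es}Q(h_i)Q(h_j)\le3Q(h_i)Q(h_j).$$
Hence $F(1)\ge F(1-b)-\frac32b\mu^2$.

At $s=1-b$ the events $\{X_i^s\ge h_i\}$ are independent given $G$. Let $\pi_i$ be their conditional probabilities. We have
$$\prod_i(1-\pi_i)\ge e^{-\sum_i\pi_i}-\tfrac12\sum_i\pi_i^2.$$
By Jensen's inequality the first term on the right has mean at least $e^{-\mu}$. Finally, $E[\pi_i^2]$ is the probability that two standard normal variables with correlation $1-b$ both exceed $h_i$. Considering their sum, and using that $Q(x)e^{x^2/2}$ decreases, we get
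$$E[\pi_i^2]\le Q\big(h_i\sqrt{2/(2-b)}\big)\le Q(h_i)e^{-bh^2/4}.$$
Summing over $i$ completes the proof. ∎

## Appendix B: Proof of Lemma 2

If $\lambda\ge\ln n$, then $D\ge\lambda-1\ge\psi(\lambda)-1/n$. So assume $\lambda<\ln n$. In this appendix only, let
$$K=n^{1/4},\qquad\tau=2K/n,\qquad\eta=n^{-9/20},\qquad z=\sqrt{\tau/n}\,G,\qquad Y=1+|z|^2-\tau(1+\eta).$$
For $x\ne0$, the event $|x-z|^2\le Y$ is the half-space
$$\Big\langle G,\frac x{|x|}\Big\rangle\ge h(x),\qquad h(x)=\frac{|x|^2-1+\tau(1+\eta)}{2|x|\sqrt{\tau/n}}.$$
The function $h(x)$ increases with $|x|$, and it is at least $\sqrt{K/8}$ when $|x|^2\ge1-\tau/2$.

For $w\in\mathbb R^n$ let $N'(w)$ be the number of $x\in S-w$ with $|x|^2\ge1-\tau/2$ and $|x-z|^2\le Y$. Let $\mu(w)=E[N'(w)]$.

We need three estimates. Jensen's inequality gives
$$E[Y_+^{n/2}]\ge(1-\tau\eta)^{n/2}\ge1-n^{-1/5}.$$
For large $n$,
$$E[Y_+^n]\le E[e^{2K(|G|^2/n-1)}]=e^{-2K}(1-4K/n)^{-n/2}\le2.$$
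The chi-square tail bound gives $\Pr(Y>1)\le e^{-n^{1/10}/8}$.

Without the restriction on $|x|$, the average of $N'(w)$ over $w$ would be $\lambda Y_+^{n/2}$. The restriction removes on average at most $\lambda(1-\tau/2)^{n/2}\le\lambda e^{-K/2}$ points. Therefore
$$(1-2n^{-1/5})\lambda\le\operatorname{av}(\mu)\le2\lambda.\tag{11}$$
When $Y\le1$ we have $N'(w)\le N_1(w+z)$. Bounding the contribution of $Y>1$ by the Cauchy–Schwarz inequality gives
$$D\ge\operatorname{av}\big(E(N'-1)^+\big)-\sqrt2\,\lambda e^{-n^{1/10}/16}.\tag{12}$$

Now $E(N'-1)^+=\mu-1+\Pr(N'=0)$. We use Lemma 1 with $b=n^{-1/5}$ when $\mu\le\ln n$, and the bound $\Pr(N'=0)\ge0$ otherwise. By (4), in both cases
$$E(N'-1)^+\ge(1-5n^{-1/5}\ln n)\,\psi(\mu)-\mu e^{-n^{1/20}/32}.$$
We average over $w$ and use Jensen's inequality, (11), (12), and the monotonicity of $\psi(\lambda)/\lambda^2$. This gives
$$D\ge\big(1-O(n^{-1/5}\ln n)\big)\psi(\lambda)-4\lambda e^{-n^{1/20}/32}.$$
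For $e^{-\ln^3n}\le\lambda\le\ln n$ we have $\psi(\lambda)\le\min(\lambda^2,1)\ln n$, and the last term is $o(1/n)\min(\lambda^2,1)$. Inequality (5) follows. ∎

## Appendix C: Proof of Lemma 3

Fix a bad point $w\notin S$ and move it to the origin. Let $h=(1+\zeta)\sqrt{2K}$. For a point $x$ of the window, let $H_x$ be the event $\langle G,x/|x|\rangle\ge h$. If $H_x$ occurs and $|z|^2\le(1+\zeta)\tau$, then
$$|x-z|^2\le|x|^2-2(1+\zeta)\tau|x|+(1+\zeta)\tau\le1.\tag{13}$$
The last inequality holds at $|x|=0$ and at $|x|^2=1+(1+\zeta)\tau$, and so in between by convexity.

Call a subset of the window a *group* if it has $M$ points, or if it is a pair with cosine greater than $1/8$. We claim that with probability at least $e^{-1.93K}$, two points of a given group lie in $B(z,1)$.

Suppose first that the group contains a pair with cosine greater than $1/8$. The probability of $H_x\cap H_{x'}$ increases with the correlation [13]. Integrating $\phi_2(\cdot,\cdot;1/8)$ over $[h,h+1/h]^2$ shows that it is at least
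$$e^{-8h^2/9-o(K)}\ge e^{-1.8K}.$$

Otherwise the group has $M$ points, with all cosines at most $1/8$. Among any $n+2$ vectors in $\mathbb R^n$, two have a nonnegative inner product. By Turán's theorem, at least $M^2/(2n+2)-M/2\ge M^2/4n$ pairs have a nonnegative cosine. For each such pair $\Pr(H_x\cap H_{x'})\ge Q(h)^2$.

For any three points, the sum of the three normal variables has variance at most $15/4$. All three events therefore occur with probability at most $e^{-6h^2/5}$. For every integer $N\ge0$,
$$\mathbf 1_{\{N\ge2\}}\ge\binom N2-2\binom N3.\tag{14}$$
Hence at least two of the events occur with probability at least
$$\frac{M^2}{4n}Q(h)^2-M^3e^{-6h^2/5}\ge e^{-1.925K}.$$
In both cases the claim follows from (7) and (13).

A bad window contains at least $m(w)/2M$ disjoint groups. Moreover, $(N_1(w+z)-1)^+$ is at least the number of these groups that have two points in $B(w+z,1)$. Averaging over $w$ and $z$ gives
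$$e^{-1.99K}=\lambda^2\ge D\ge\frac{e^{-1.93K}}{2M}\operatorname{av}(m\,\mathbf 1_{\mathrm{bad}}).$$
Since $2Me^{-0.06K}\le1$ for large $n$, the lemma follows. ∎

## Appendix D: Proof of Lemma 4

Let $F(u)=(1-\kappa/u)^\nu$ for $u>\kappa$ and $F(u)=0$ otherwise, so that $k(\rho)=(1+\rho)^2F(1+\rho)$. Put $t=\nu\kappa/(1-\kappa)$. Then $K\le\nu\kappa\le t\le3K$.

We first show that many derivatives of $F$ are nonnegative. Fix $u\in(\kappa,2]$ and write $F(u+v)/F(u)=\sum_la_lv^l$ near $v=0$. The identity $u(u-\kappa)F'(u)=\nu\kappa F(u)$ gives
$$u(u-\kappa)(l+1)a_{l+1}=\big(\nu\kappa-(2u-\kappa)l\big)a_l-(l-1)a_{l-1},$$
with $a_0=1$ and $a_{-1}=0$. If $0\le a_{l-1}\le a_l$ and $l+1\le\nu\kappa/10$, the right side lies between $\frac12\nu\kappa a_l$ and $\nu\kappa a_l$. Since $u(u-\kappa)\le4$, induction gives
$$0<a_l\le a_{l+1}\le\frac{\nu\kappa}{u(u-\kappa)}\cdot\frac{a_l}{l+1}\qquad\text{for }l+1\le\nu\kappa/10.$$
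Thus for $l\le K/10$ the derivative $F^{(l)}$ is nonnegative on $[0,2]$. It is continuous there, since $l<\nu$. For $1\le u\le2$ we also get
$$F^{(l)}(u)\le t^lF(u)\le t^lF(1)e^{t(u-1)}.\tag{15}$$

Let $\theta=5\cdot10^{-5}$ and let $J$ be the odd integer in $[\theta K,\theta K+2)$. Let $T(\rho)$ be the Taylor polynomial of $F(1+\rho)$ at $0$ of degree $J$. Its coefficients are nonnegative. Since $J+1$ is even and $F^{(J+1)}$ is nonnegative and nondecreasing, Lagrange's remainder formula and (15) give, for $|\rho|\le1$,
$$0\le F(1+\rho)-T(\rho)\le F(1)e^{t|\rho|}\frac{(t|\rho|)^{J+1}}{(J+1)!}\le F(1)\,2^{-J}e^{3t|\rho|}.$$

Let $P(\rho)=(1+\rho)^2T(\rho)$ and $\bar P=E[P(\langle U,U'\rangle)]$. Then $P\le k$ and $P$ has nonnegative coefficients, so $F(1)\le\bar P\le\bar k$. Using $E[e^{s\langle U,U'\rangle}]\le e^{s^2/2n}$ and $9t^2/2n\le21\tau K$, we obtain
$$\bar k-\bar P\le8\bar k\,2^{-J}e^{21\tau K}\le8\bar k\,e^{-2\cdot10^{-5}K}.\tag{16}$$
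For large $n$ we also have
$$P(1)\le4F(1)\sum_{l\le J}\frac{t^l}{l!}\le4\bar k\left(\frac{3e}\theta\right)^{\theta K+2}\le\bar k\,e^{K/1000}.\tag{17}$$

Sidel'nikov's inequality [15] states that $\sum_{i,j}\rho_{ij}^l\ge m^2E[\langle U,U'\rangle^l]$ for every integer $l\ge0$. It follows by expanding $\|\sum_iu_i^{\otimes l}-mE[U^{\otimes l}]\|^2\ge0$. Hence
$$\sum_{i\ne j}k(\rho_{ij})\ge\sum_{i\ne j}P(\rho_{ij})\ge m^2\bar P-mP(1).$$
Finally, $F'/F\ge K$ on $(\kappa,1]$. The pairs with $\rho_{ij}<-1/4$ therefore contribute at most $m^2\bar ke^{-K/4}$ to the left side. Combining this with (16), (17) and $K\ge\ln^3n$ proves the lemma. ∎

## Appendix E: Proof of Lemma 5

For two points $x,x'$ at distance $d$, let $a(d)$ be the volume of $\{w:x,x'\in w+A\}$. Put $\varrho_1=\sqrt{1-d^2/4}$ and $\varrho_R=\sqrt{R^2-d^2/4}$. Uniformly for $1\le d\le1.7$, integration by parts gives
$$\ell(d)=2V_{n-1}\int_{d/2}^1(1-v^2)^{(n-1)/2}dv=(1+O(1/n))\frac{4V_{n-1}\varrho_1^{n+1}}{(n+1)d}.\tag{18}$$

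To compute $a(d)$, describe $w$ by its distances $R_1,R_2$ from $x,x'$ and by its direction perpendicular to the line through them. Let $\varrho$ be its distance from that line. After integration over the direction, the volume element is $(n-1)V_{n-1}\varrho^{n-3}R_1R_2\,dR_1dR_2/d$. Thus
$$a(d)=(1+O(n^{-2}))\,(n-1)V_{n-1}\,n^{-6}R^2\varrho_R^{n-3}/d.\tag{19}$$

Suppose that $x,x'\in w+A$ have cosine $\rho$, with $|\rho|\le1/4$. Then, up to errors $O(n^{-3})$,
$$\varrho_R^2=\tfrac12R^2(1+\rho),\qquad\varrho_1^2=\tfrac12R^2(1+\rho-\kappa).$$
Dividing (18) by (19) gives
$$\ell(d)/a(d)=(1+O(1/n))\,C\,k(\rho),\tag{20}$$
where $C$ depends only on $n$ and $\tau$.

Next we bound $C$. The function $\ell(|v|)/V_n^2$ is the density of the difference of two independent uniform points in the unit ball. For large $n$, this difference has length in $I=[1.3,1.5]$ with probability at least $1-1/n$. Points of $A$ whose distance lies in $I$ have $|\rho|\le1/4$. Hence, with $d=|x-x'|$,
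$$(1-\tfrac1n)V_n^2\le\int_{|v|\in I}\ell(|v|)\,dv=\iint_{A\times A}\mathbf 1_{\{d\in I\}}\frac{\ell(d)}{a(d)}\,dx\,dx'\le(1+O(1/n))\,C\bar k\operatorname{vol}(A)^2.\tag{21}$$

Let $s(w)=|S\cap(w+A)|$. Then $s(w)\le m(w)$, and its average is
$$\bar s=\gamma\operatorname{vol}(A)\ge n^{-3}\lambda R^n\ge n^{-3}e^{\zeta K/2}\ge e^{K/500}.$$
By Lemma 3, $\operatorname{av}(s\mathbf 1_{\mathrm{good}})\ge\bar s-1$. Hence $\operatorname{av}(s^2\mathbf 1_{\mathrm{good}})\ge(\bar s-1)^2$.

Exchanging summation and integration gives
$${\sum}^*\ell(d)\,p(x,x')=\operatorname{av}\Big(\mathbf 1_{\mathrm{good}}(w)\sum\frac{\ell(d)}{a(d)}\Big).$$
The inner sum is over the ordered pairs of distinct points of $S\cap(w+A)$ with cosine at least $-1/4$. At a good point these cosines are also at most $1/8$, so (20) applies. By Lemma 4 the right side is at least
$$(1-O(1/n))\,C\bar k\left((1-\tfrac1n)(\bar s-1)^2-e^{K/1000}\bar s\right)=(1-O(1/n))\,C\bar k\,\bar s^2.$$
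By (21) this is at least $(1-O(1/n))\gamma^2V_n^2=(1-O(1/n))\lambda^2$. ∎

## Appendix F: Proof of Lemma 6

If $w'$ is at distance less than $\zeta\tau/8$ from some good point, let
$$\mathcal F(w')=\big\{x\in S:\ \big||x-w'|^2-R^2\big|\le\zeta\tau/2\big\}.$$
Otherwise let $\mathcal F(w')$ be empty. A nonempty $\mathcal F(w')$ lies in the window of the nearby good point. Hence it has at most $M$ points, and their cosines seen from $w'$ are at most $1/7$.

Let $N(w')$ be the number of points of $\mathcal F(w')$ in $B(w'+z,1)$. Since $N(w')\le N_1(w'+z)$, inequality (14) gives
$$D\ge\operatorname{av}\Big(E\binom N2\Big)-2\operatorname{av}\Big(E\binom N3\Big).\tag{22}$$

We begin with the triples. Move $w'$ to the origin. If $x\in\mathcal F(w')$, $|x-z|\le1$ and $|z|^2\ge(1-\zeta)\tau$, then $\langle z,x\rangle\ge(1-\zeta)\tau$. This implies $\langle G,x/|x|\rangle\ge0.99\sqrt{2K}$. The sum of three such normal variables has variance at most $27/7$. Using (7), for large $n$,
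$$2E\binom N3\le M^3\left(e^{-\frac73(0.99)^2K}+e^{-3K}\right)\le e^{-2.1K}\le\lambda^2/n.\tag{23}$$

We turn to the pairs. Substituting $y=w'+z$ gives
$$\operatorname{av}\Big(E\binom N2\Big)=\frac12{\sum}^*\ell(|x-x'|)\Pr\big(x,x'\in\mathcal F(y-z)\big),\tag{24}$$
where $y$ is uniform in the lens of $x,x'$ and independent of $z$. It remains to show that the probability in (24) is at least $(1-1/n)p(x,x')$. We may assume that $p(x,x')>0$, which implies $1\le|x-x'|\le1.7$.

A point of the lens with $|y-x|^2\le1-v$ has squared distance at most $\varrho_1^2-v/2$ from the midpoint of $x,x'$. By (18), the lens has volume at least $V_n\varrho_1^n/n$ for large $n$. Such points therefore form a fraction at most $ne^{-nv/4}$ of the lens. We take $v=\ln^2n/n$, which is $o(\tau)$.

Put $w'=y-z$, so that
$$|w'-x|^2=|y-x|^2+|z|^2-2\langle z,y-x\rangle.$$
Except with probability $o(1/n)$ we have $\big||z|^2-\tau\big|\le\tau\ln n/\sqrt n$ and $|\langle z,y-x\rangle|\le\sqrt{\tau/n}\,\ln n$. Both bounds are $o(\tau)$, since $K\ge\ln^3n$. The same holds with $x'$ in place of $x$. So with probability at least $1-1/n$,
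$$|w'-x|^2=R^2+o(\tau)\quad\text{and}\quad|w'-x'|^2=R^2+o(\tau),\tag{25}$$
with a deterministic $o(\tau)$ that does not depend on the pair.

The distribution of $w'$ is invariant under rotations about the line through $x,x'$. Its direction $e$ perpendicular to that line is therefore uniform and independent of the two distances in (25).

The set $\{w:x,x'\in w+A\}$ has the same invariance. Hence with probability at least $p(x,x')$, it contains a good point $w$ whose direction is $e$. For a given direction, a point is a Lipschitz function of its two squared distances from $x,x'$ in a neighborhood of $(R^2,R^2)$. So when (25) also holds we have $|w-w'|=o(\tau)$, and then $x,x'\in\mathcal F(w')$.

By independence, the probability in (24) is at least $(1-1/n)p(x,x')$. The lemma now follows from (22)–(24). ∎

## References

[1] G. Poltyrev, "On coding without restrictions for the AWGN channel," *IEEE Trans. Inf. Theory*, vol. 40, no. 2, 1994.

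[2] H.-A. Loeliger, "Averaging bounds for lattices and linear codes," *IEEE Trans. Inf. Theory*, vol. 43, no. 6, 1997.

[3] U. Erez and R. Zamir, "Achieving ½ log(1+SNR) on the AWGN channel with lattice encoding and decoding," *IEEE Trans. Inf. Theory*, vol. 50, no. 10, 2004.

[4] A. Ingber, R. Zamir and M. Feder, "Finite-dimensional infinite constellations," *IEEE Trans. Inf. Theory*, vol. 59, no. 3, 2013.

[5] V. Tarokh, A. Vardy and K. Zeger, "Universal bound on the performance of lattice codes," *IEEE Trans. Inf. Theory*, vol. 45, no. 2, 1999.

[6] C. E. Shannon, "Probability of error for optimal codes in a Gaussian channel," *Bell Syst. Tech. J.*, vol. 38, 1959.

[7] P. Moulin, "The log-volume of optimal codes for memoryless channels, asymptotically within a few nats," *IEEE Trans. Inf. Theory*, vol. 63, no. 4, 2017.

[8] V. Anantharam and F. Baccelli, "Capacity and error exponents of stationary point processes under random additive displacements," *Adv. Appl. Probab.*, vol. 47, no. 1, 2015.

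[9] O. Ordentlich, "The Voronoi spherical CDF for lattices and linear codes: New bounds for quantization and coding," arXiv preprint, 2025.

[10] A. Barg and A. McGregor, "Distance distribution of binary codes and the error probability of decoding," *IEEE Trans. Inf. Theory*, vol. 51, no. 12, 2005.

[11] Y. Ben-Haim and S. Litsyn, "Improved upper bounds on the reliability function of the Gaussian channel," *IEEE Trans. Inf. Theory*, vol. 54, no. 1, 2008.

[12] R. L. Plackett, "A reduction formula for normal multivariate integrals," *Biometrika*, vol. 41, 1954.

[13] D. Slepian, "The one-sided barrier problem for Gaussian noise," *Bell Syst. Tech. J.*, vol. 41, 1962.

[14] S. M. Berman, "Limit theorems for the maximum term in stationary sequences," *Ann. Math. Statist.*, vol. 35, 1964.

[15] V. M. Sidel'nikov, "New bounds for densest packing of spheres in n-dimensional Euclidean space," *Math. USSR-Sbornik*, vol. 24, 1974.

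[16] G. A. Kabatiansky and V. I. Levenshtein, "Bounds for packings on a sphere and in space," *Probl. Inf. Transm.*, vol. 14, no. 1, 1978.

[17] C. A. Rogers, "The number of lattice points in a set," *Proc. London Math. Soc. (3)*, vol. 6, 1956.

[18] C. L. Siegel, "A mean value theorem in geometry of numbers," *Ann. of Math.*, vol. 46, 1945.
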